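\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\bo}{\boldsymbol}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title[Randomly Coupled Expanding Maps]{Randomly Coupled Expanding Maps:
Dynamical Mean-Field Theory for All Times without Noise}
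\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that dynamical mean-field theory holds uniformly in time for $N$
deterministic expanding circle maps coupled through a frozen matrix of
independent Gaussian entries of size $N^{-1/2}$. No noise is added, and the
coupling may be as large as a small fixed fraction of the expansion rate. For a
typical matrix, every initial density in a dimension-free regularity class
relaxes, at a rate independent of $N$, to a state in which each coordinate is
forced by a static field and a self-consistent Gaussian process. The initial
density may depend on the matrix. The error in empirical observables is
$O(N^{-1/4}\log^2N)$. In particular, the limits of large size and long time
commute, and the stationary mean-field solution describes the SRB measure. We
also obtain quenched propagation of chaos in total variation and decay of
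correlations at a dimension-free rate, up to the same error. The proof combines
an invariant class of densities, which supplies the randomness usually provided
by noise, with Gaussian conditioning along many copies of the dynamics.
\end{abstract}
\maketitle

\section{Introduction}

A random network consists of $N$ dynamical units, each of which receives a
weighted sum of the outputs of the others. The weights are drawn once, with mean
zero and variance $1/N$, and then kept fixed. Dynamical mean-field theory (DMFT)
predicts that the input to a unit behaves like a Gaussian process whose
covariance is that of the unit's own output \cite{Am,SCS}. One of its main uses
is to describe the stationary regime of a deterministic chaotic network. This
use exchanges two limits. The theory is derived by letting $N\to\infty$ on a
bounded time interval, whereas the statistics of an attractor are obtained by
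letting $t\to\infty$ at fixed $N$. Justifying the exchange is an old problem; the
restriction of the rigorous theory to finite times is pointed out, for instance,
in \cite[Section~2.1]{SC}.

This paper solves the problem for networks of uniformly expanding circle maps
whose coupling is small compared with their expansion. To our knowledge, these
are the first noise-free chaotic networks for which DMFT is shown to describe the
physical invariant measure.

On bounded time intervals DMFT is well understood. Large deviation proofs were
given for Langevin dynamics in \cite{BG} and for noisy networks in discrete time
in \cite{MS}. Universality and rates of convergence are treated in
\cite{DLZ,AH}; see \cite{To} for a recent account. Gaussian conditioning
\cite{Bo,BM} also applies to deterministic iterations, and for general Lipschitz
iterations it reaches times $o(\log N)$ \cite{Re}. Longer times have been reached
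when there is additional structure, as for certain stable iterative algorithms
\cite{LW} and for reversible diffusions at high temperature \cite{FMWW}. A
deterministic chaotic network is neither stable nor reversible, and it amplifies
an error of size $N^{-1/2}$ to order one in $O(\log N)$ steps.

The ergodic theory of coupled maps does control infinite times, for lattices
\cite{BS,BK,KL} and for global couplings of size $1/N$ (see the review
\cite{Ta}). The work closest to ours is that of Ekstroem, Tanzi and Tenaglia
\cite{ETT}, who prove uniform-in-time propagation of chaos for heterogeneous
expanding maps with interactions of size $1/N$. A version with noise is given in
\cite{TT}. In all these results the absolute values of the interactions acting on
a coordinate have a small sum. In a random network that sum is of order
$\sqrt N$. The limit is also of a different kind, since the interaction keeps
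fluctuating as $N\to\infty$.

We study the system
\[
x_i(t+1)=f(x_i(t))+\eps\sum_{j=1}^NJ_{ij}h(x_j(t))\pmod 1,
\]
where the $J_{ij}$ are independent $\mc N(0,1/N)$ variables. Start from
independent coordinates with a common regular density, and let $X_t$ be the
corresponding solution of DMFT. For a smooth function $\varphi$ and almost every
sequence of matrices we prove that, for large $N$,
\[
\sup_{t\ge0}\ \E_{x(0)}\Big|\frac1N\sum_{i=1}^N\varphi(x_i(t))-\E\varphi(X_t)\Big|
\le C\,\frac{\log^2N}{N^{1/4}}.
\]
The same estimate compares the SRB measure with the stationary solution of DMFT.
Both follow from Theorem~\ref{Thm:Main}, which gives Gaussian concentration
around an explicit family of one-coordinate laws. It applies simultaneously to
all initial densities in a regularity class.

The strategy is taken from \cite{ETT}. Expansion preserves a class of densities
whose logarithmic derivatives obey dimension-free bounds. Densities in the class
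can be compared with products. The analysis can therefore be restarted at any
time, and contraction of one-dimensional transfer operators removes old errors.
The entrywise bounds used in \cite{ETT} are not available at our scaling. We keep
only a mean-square bound on the gradient, whose invariance needs nothing but the
operator norm of $J$. It implies that, for every $\delta$, the law at any time is
dominated by $e^{C\delta N}$ times a mixture of product measures of width
$\delta$. These product measures take the place of noise.

The remaining difficulty is that the mixture depends on $J$ in an unknown way. We
therefore show that one typical matrix is good for all the product measures at
once. To do so we run many copies of the dynamics with the same matrix. Each copy
reveals $J$ on a few new directions, and we bound its probability of atypical
behaviour regardless of what earlier copies have revealed. We use the
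conditioning method of \cite{Bo,BM}, in a Gram--Schmidt form as in \cite{LW,Re}.
The idea of using many replicas to obtain estimates that are uniform over
exponentially many centres comes from Subag's work on spin glasses \cite{Su}.

We do not treat non-Gaussian or symmetric matrices, nor the neural network of
\cite{SCS}, which is not uniformly expanding. We do not claim that the exponent
$1/4$ is optimal.

Section~\ref{Sec:Setup} introduces the model and the mean-field equations, and
Section~\ref{Sec:Results} contains the statements. Theorem~\ref{Thm:Main} is
proved in Section~\ref{Sec:Proof} and its corollaries in Section~\ref{Sec:Cor}.
The appendices deal with Gaussian conditioning, invariance of the class, and the
estimates for a single driven map.

\subsection{Notation}
Let $\T=\R/\Z$, with distance $d$ and Lebesgue measure $\lambda$. For
$v,v'\in\R^N$ and $x,y\in\T^N$ put
\[
\ip v{v'}=\frac1N\sum_iv_iv_i',\qquad |v|_N=\ip vv^{1/2},\qquad
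d_N(x,y)=\big|(d(x_i,y_i))_i\big|_N .
\]
Orthonormality in $\R^N$ refers to this inner product, and $\|J\|$ is the
associated operator norm. Functions of one variable act on vectors
coordinatewise. We set $\|g\|_{C^r}=\max_{j\le r}\|g^{(j)}\|_\infty$. The letter
$Z$ denotes a standard normal variable, $\Pi_S$ the marginal on the coordinates
in $S$, and
\[
u_N=N^{-1/4}\log^2N .
\]

A \emph{product observable of order $k$} is a function of a path $(x_t)$ in $\T$
of the form
\[
\Psi=\prod_{j=1}^k\varphi_j(x_{t_j}),\qquad t_1\le\dots\le t_k,\qquad
\|\varphi_j\|_{C^3}\le1 .
\]
Let $\mc O_k$ be the set of those with $t_j=j-1$. For $\Phi\in\mc O_k$ and an
orbit $x(t)$ in $\T^N$, let $\bo\Phi(t)\in\R^N$ be the vector with entries
$\Phi_i(t)=\Phi(x_i(t),\dots,x_i(t+k-1))$.

\section{Setup}\label{Sec:Setup}

Let $J$ be an $N\times N$ matrix with independent $\mc N(0,1/N)$ entries. Given
$f:\T\to\T$, $h:\T\to\R$ and $\eps\in\R$, define $\bo F:\T^N\to\T^N$ by
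\begin{equation}\label{Eq:F}
\bo F(x)=f(x)+\eps Jh(x)\pmod 1,
\end{equation}
and write $x(t)=\bo F^t(x(0))$. We shall use the standard bound
$\PP(\|J\|>3)\le e^{-N/2}$ \cite[Theorem~II.13]{DS}. In almost sure statements,
the matrices for different $N$ may have any joint law.

\subsection{Regularity assumptions on \texorpdfstring{$\bo F$}{F}}
\begin{assumption}\label{Ass}
Given $\kappa_0>1$, $K\ge1$ and $\eta\in(0,1)$, the map $f$ is $C^4$, the
function $h$ is $C^3$, and
\[
\kappa:=\inf|f'|\ge\kappa_0,\qquad \max_{2\le j\le4}\|f^{(j)}\|_\infty\le K,
\qquad \|h\|_{C^3}\le1,\qquad |\eps|\le\eta\kappa .
\]
\end{assumption}
Throughout, \emph{Assumption~\ref{Ass} holds with $\eta$ sufficiently small,
depending only on $\kappa_0$ and $K$}. Every $C^4$ expanding circle map is thus
allowed at weak coupling. Large couplings are allowed if the expansion is
proportionally large.

Constants denoted by $A$ depend only on $\kappa_0$ and $K$, and constants $A_k$
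also on $k$. Constants denoted by $C$ may depend on $f,h,\eps$ and on the order
of the observable, but not on the observable itself, nor on $N$, $J$ or time. All
of them may change from line to line.

\subsection{Self-consistent Gaussian forcing}
A real sequence $\omega=(\omega_t)$ defines the driven map
\begin{equation}\label{Eq:Driven}
x_{t+1}=f(x_t)+\eps\omega_t\pmod 1 .
\end{equation}
Each coordinate of \eqref{Eq:F} is of this form, with
$\omega_t=(Jh(x(t)))_i$. If the orbit were independent of $J$, this forcing would
be Gaussian with covariance $\ip{h(x(t))}{h(x(t'))}$. This motivates the
following definition.

\begin{definition}[Mean-field evolution]\label{Def:DMFT}
Let $X_0$ have density $p_0$. Let $(X_t)_{t\ge0}$ solve \eqref{Eq:Driven} with a
centred Gaussian forcing that is independent of $X_0$ and has covariance
\begin{equation}\label{Eq:DMFT}
\Sigma(t,t')=\E[h(X_t)h(X_{t'})].
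\end{equation}
For $\Phi\in\mc O_k$ put $\bar\nu_t(\Phi)=\E\Phi(X_t,\dots,X_{t+k-1})$.
\end{definition}
Since $X_0,\dots,X_t$ involve the forcing only up to time $t-1$, equation
\eqref{Eq:DMFT} determines $\Sigma$ recursively.

In the stationary regime we separate the static part of the forcing. Let $\omega$
be indexed by $\Z$. By Lemma~\ref{Lem:Driven} below, the law of
\eqref{Eq:Driven} started from $\lambda$ at time $-n$ converges, as $n\to\infty$,
to a law $\nu^\omega$ on $\T^\Z$. Let $b\in\R$, and let $\zeta$ be a centred
stationary Gaussian sequence with covariance function $\Gamma$. The law
$\nu_{b,\Gamma}=\E\,\nu^{b+\zeta}$ is shift invariant. Put
\[
M_\Gamma(b)=\nu_{b,\Gamma}(h(x_0)),\qquad
V_\Gamma(b,n)=\nu_{b,\Gamma}(h(x_0)h(x_n))-M_\Gamma(b)^2 .
\]

\begin{definition}[Stationary solution]
A number $q\ge0$ and a covariance function $\Gamma$ form a \emph{stationary
solution} if
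\begin{equation}\label{Eq:Stat}
q=\E\,M_\Gamma(\sqrt qZ)^2,\qquad \Gamma(n)=\E\,V_\Gamma(\sqrt qZ,n)\quad(n\in\Z).
\end{equation}
\end{definition}
Adding the two equations gives the stationary form of \eqref{Eq:DMFT}, with
$\Sigma(t,t')=q+\Gamma(t-t')$.

\section{Results}\label{Sec:Results}

\subsection{Main results}
We begin with the class of initial laws.

\begin{definition}[The invariant class]
For $a>0$, let $\mc Y_N(a)$ be the set of probability measures on $\T^N$ with a
positive density $\rho$ such that
\[
|\log\rho(x)-\log\rho(y)|\le aN\,d_N(x,y)\qquad(x,y\in\T^N).
\]
\end{definition}
Equivalently, $\log\rho$ is Lipschitz and $|\nabla\log\rho|_N\le a$ almost
everywhere. The class contains the products of densities $p_i$ with
$\|(\log p_i)'\|_\infty\le a$. It also contains the quasi-product measures of
\cite{ETT} with the same first parameter.

\begin{proposition}[Invariance]\label{Prop:Inv}
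There are $a_*\ge1$ and $\kappa_1>1$, independent of $N$, such that the following
holds whenever $\|J\|\le3$. The map $\bo F$ is expanding, and
\[
\bo F_*^t\mc Y_N(a)\subset\mc Y_N(a_*-1+a\kappa_1^{-t})\qquad(a>0,\ t\ge0).
\]
Its unique absolutely continuous invariant probability measure $\mu_N$ is ergodic
and belongs to $\mc Y_N(a_*)$.
\end{proposition}
We call $\mu_N$ the SRB measure. The proof is in Appendix~\ref{App:Inv}. The next
proposition constructs the objects with which $\mu_N$ will be compared.

\begin{proposition}\label{Prop:Stat}
There is a unique stationary solution $(q,\Gamma)$. Write $M=M_\Gamma$. If
$\|J\|\le3$, there is a unique $m\in\R^N$ with $m=M(Jm)$.
\end{proposition}
From now on $(q,\Gamma)$ is this solution, and we write $V=V_\Gamma$ and
$\nu_b=\nu_{b,\Gamma}$. Define
\[
\bar\nu=\E\,\nu_{\sqrt qZ},\qquad \nu^{(i)}=\nu_{(Jm)_i},\qquad
\bo\nu(\Phi)=\big(\nu^{(i)}(\Phi)\big)_{i=1}^N .
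\]
Thus $\bar\nu$ is the stationary law predicted by DMFT. The law $\nu^{(i)}$ is
the prediction for coordinate $i$ given the matrix, and $(Jm)_i$ is the static
field acting on that coordinate.

\begin{theorem}\label{Thm:Main}
For every $k\ge1$ there are $C$ and $N_0$ with the following property. Let
$N\ge N_0$ and $\Phi\in\mc O_k$. With probability at least $1-e^{-\sqrt N}$, the
matrix $J$ satisfies $\|J\|\le3$,
\begin{equation}\label{Eq:Average}
\Big|\frac1N\sum_i\nu^{(i)}(\Phi)-\bar\nu(\Phi)\Big|\le Cu_N,
\end{equation}
and, simultaneously for all $a\ge1$, $\mu\in\mc Y_N(a)$, $s\in[-1,1]^N$,
$u\in[u_N,1]$ and $t\ge C\log(2a/u)$,
\begin{equation}\label{Eq:Conc}
\mu\Big(\big|\ip s{\bo\Phi(t)-\bo\nu(\Phi)}\big|>Cu\Big)\le e^{-u^2N}.
\end{equation}
In particular, for all such $a,\mu,s$ and all $t\ge0$,
\begin{equation}\label{Eq:Mean}
\int\big|\ip s{\bo\Phi(t)-\bo\nu(\Phi)}\big|\,d\mu\le C\big(ae^{-t/C}+u_N\big).
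\end{equation}
\end{theorem}
The exceptional set of matrices does not depend on $\mu$ or $s$. Both may
therefore be chosen after $J$ has been drawn.

\begin{corollary}[Exchange of limits]\label{Cor:Limits}
Let $\Phi\in\mc O_k$. Almost surely, the following hold for all large $N$.
\begin{enumerate}
\item[(i)] The SRB measure satisfies
\[
\frac1N\sum_i\big|\mu_N(\Phi_i(0))-\nu^{(i)}(\Phi)\big|\le Cu_N,
\]
and, for Lebesgue almost every $x(0)$,
\[
\Big|\lim_{T\to\infty}\frac1{NT}\sum_{t<T}\sum_i\Phi_i(t)-\bar\nu(\Phi)\Big|
\le Cu_N .
\]
\item[(ii)] Fix a positive probability density $p_0$ with $\|p_0\|_{C^3}\le K$.
Then, with $C$ also depending on $p_0$,
\[
\sup_{t\ge0}\int\Big|\frac1N\sum_i\Phi_i(t)-\bar\nu_t(\Phi)\Big|\,
dp_0^{\otimes N}\le Cu_N .
\]
Moreover, $|\bar\nu_t(\Phi)-\bar\nu(\Phi)|\le Ce^{-t/C}$ for all $t\ge0$.
\end{enumerate}
\end{corollary}

\subsection{Decay of correlations and propagation of chaos}
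The uniformity in the initial law has two further consequences.

\begin{corollary}[Decay of correlations]\label{Cor:Decay}
Let $\|\varphi\|_{C^3},\|\psi\|_{C^3}\le1$. Almost surely, for all large $N$ and
all $t\ge0$,
\[
\frac1N\sum_i\big|\Cov_{\mu_N}\big(\psi(x_i(0)),\varphi(x_i(t))\big)\big|
\le C\big(e^{-t/C}+u_N\big).
\]
\end{corollary}

Let $g_i$ be the density of the one-time marginal of $\nu^{(i)}$.

\begin{corollary}[Quenched propagation of chaos]\label{Cor:Chaos}
Fix $k\ge1$. Almost surely, for all large $N$, all $a\ge1$, $\mu\in\mc Y_N(a)$ and
$t\ge C\log(aN)$,
\[
\binom Nk^{-1}\sum_{|S|=k}
\Big\|\Pi_S\bo F_*^t\mu-\bigotimes_{i\in S}g_i\Big\|_{\mathrm{TV}}
\le CN^{-1/(18(k+2))}.
\]
In particular, this bound holds for the SRB measure.
\end{corollary}

\begin{remark}
A bound of the form $|\eps|\le C\kappa$ is needed for $\bo F$ to expand the
Euclidean metric. Indeed, at a point whose coordinates all equal $y$ we have
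$D\bo F=f'(y)I+\eps h'(y)J$. If $|\eps h'(y)|>|f'(y)|$, the circular law
\cite{Ed} shows that this matrix has eigenvalues close to zero for large $N$.
\end{remark}

\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Proof}
The theorem follows from Proposition~\ref{Prop:Inv} and
Proposition~\ref{Prop:Replica} below, which treats localised product measures
over a short time window. We first collect the estimates for one driven map and
for the static field.

Let $\Psi$ be a product observable of order $k$ with $t_1\ge0$. Denote by
$I_p(\omega)$ its expectation under \eqref{Eq:Driven} when $x_0$ has density $p$,
and write $\partial_r=\partial/\partial\omega_r$.

\begin{lemma}\label{Lem:Driven}
There is $\theta\in(0,1)$, depending only on $\kappa_0$ and $K$, such that the
following holds. Put $w(r)=\sum_{j:\,t_j>r}\theta^{t_j-r}$. For every $C^3$
probability density $p$, every $\omega$ and all $r,r'\ge0$,
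\begin{gather}
|I_p(\omega)-I_1(\omega)|\le A_k\|p\|_{C^1}\theta^{t_1},\label{Eq:Memory}\\
|\partial_rI_p|\le A_k\|p\|_{C^3}\,\eta\,w(r),\qquad
|\partial_r\partial_{r'}I_p|\le A_k\|p\|_{C^3}\,\eta^2w(r)w(r').\label{Eq:Resp}
\end{gather}
The law $\nu^\omega$ exists, its one-time marginals have densities of $C^3$ norm
at most $A$, and
\begin{equation}\label{Eq:Memory2}
|\nu^\omega(\Psi)-I_1(\omega)|\le A_k\theta^{t_1}.
\end{equation}
\end{lemma}
The proof is in Appendix~\ref{App:Stab}. The constants do not depend on the times
$t_j$, and $\sum_rw(r)\le k/(1-\theta)$.

For independent centred Gaussian vectors $\zeta,\zeta'$ with covariances $S,S'$
and a function $g$ with bounded second derivatives, integration by parts gives
\[
\E g(\zeta)-\E g(\zeta')=\frac12\sum_{r,r'}(S-S')(r,r')\int_0^1
\E\,\partial_r\partial_{r'}g\big(\sqrt\tau\,\zeta+\sqrt{1-\tau}\,\zeta'\big)\,d\tau .
\]
Hence, if $\omega,\omega'$ are Gaussian with means $\gamma,\gamma'$ and
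covariances $S,S'$, then \eqref{Eq:Resp} yields
\begin{equation}\label{Eq:Compare}
\begin{split}
|\E I_p(\omega)-\E I_p(\omega')|\le A_k\|p\|_{C^3}\Big[\,
&\eta\sum_rw(r)|\gamma_r-\gamma'_r|\\
&+\eta^2\sum_{r,r'}w(r)w(r')\,|(S-S')(r,r')|\,\Big].
\end{split}
\end{equation}
In one dimension the same formula gives
\begin{equation}\label{Eq:Var}
\big|\E g(\sqrt{q_1}Z)-\E g(\sqrt{q_2}Z)\big|\le\tfrac12\Lip(g')\,|q_1-q_2| .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Prop:Stat}]
Let $\Gamma_1,\Gamma_2$ be covariance functions. By \eqref{Eq:Memory2} and
stationarity, $\nu_{b,\Gamma_1}(\Psi)$ is the uniform limit of $\E I_1(b+\zeta)$
as the times of $\Psi$ are shifted to $+\infty$. Thus \eqref{Eq:Resp} and
\eqref{Eq:Compare} imply
\begin{equation}\label{Eq:StatLip}
\begin{gathered}
\Lip_b\nu_{b,\Gamma_1}(\Psi)\le A_k\eta,\qquad
\Lip_b\partial_b\nu_{b,\Gamma_1}(\Psi)\le A_k\eta^2,\\
|\nu_{b,\Gamma_1}(\Psi)-\nu_{b,\Gamma_2}(\Psi)|
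\le A_k\eta^2\|\Gamma_1-\Gamma_2\|_\infty .
\end{gathered}
\end{equation}
The pairs with $q\in[0,1]$ and $\Gamma(0)\le1$ form a complete space for the
supremum distance. The right-hand side of \eqref{Eq:Stat} takes values in this
space. By \eqref{Eq:Var} and \eqref{Eq:StatLip} with $k\le2$, it is
$A\eta^2$-Lipschitz, hence a contraction for small $\eta$. Finally, if
$\|J\|\le3$, the map $v\mapsto M(Jv)$ is $3A\eta$-Lipschitz for $|\cdot|_N$, and
we may assume $3A\eta\le1/2$.
\end{proof}

We reveal the matrix one direction at a time, using the following form of
Gaussian conditioning \cite{Bo,BM}.

\begin{lemma}\label{Lem:Cond}
Let $U$ be a random element independent of $J$. Let $e_1,\dots,e_n$ be
orthonormal random vectors such that each $e_j$ is a measurable function of
$U,Je_1,\dots,Je_{j-1}$. Then $U,Je_1,\dots,Je_n$ are independent, and each
$Je_j$ has independent standard normal entries.
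\end{lemma}
We apply it to vectors produced by the Gram--Schmidt procedure. If a vector of
the list lies in the span of the basis constructed so far, we use in its place
the first coordinate vector outside that span.

The vector $m$ depends on the whole matrix. We replace it by an approximation
that depends on few directions. Put $n_0=\lceil\log_2N\rceil$ and
\[
m^0=(\sqrt q,\dots,\sqrt q),\qquad m^{j+1}=M(Jm^j),\qquad
\hat m=m^{n_0},\qquad \hat b=J\hat m .
\]
Let $\hat{\bo\nu}(\Psi)$ be the vector with entries $\nu_{\hat b_i}(\Psi)$.

\begin{lemma}\label{Lem:Static}
Let $\Phi\in\mc O_k$ and let $N$ be large. With probability at least
$1-e^{-2\sqrt N}$ we have $\|J\|\le3$, the estimate \eqref{Eq:Average},
$|\hat{\bo\nu}(\Phi)-\bo\nu(\Phi)|_N\le u_N$, and
\begin{equation}\label{Eq:Omega0}
|M(\hat b)-\hat m|_N\le u_N,\qquad
\max_{|n|\le N}\Big|\frac1N\sum_iV(\hat b_i,n)-\Gamma(n)\Big|\le Cu_N .
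\end{equation}
\end{lemma}
These two lemmas are proved in Appendix~\ref{App:Gauss}. Let $\Omega_0$ be the
event \eqref{Eq:Omega0}, which depends only on $\hat m$ and $\hat b$, and put
$\Omega=\Omega_0\cap\{\|J\|\le3\}$.

Given $u\in[u_N,1]$, set $\theta_1=\sqrt\theta$ and
\begin{equation}\label{Eq:Param}
\begin{gathered}
\delta=\frac{u^2}{2a_*},\qquad R=\lceil u^{-2}\log^2N\rceil,\\
t_0=\min\{t\ge0:\delta^{-2}\theta_1^t\le u\},\qquad T=t_0+k .
\end{gathered}
\end{equation}
Then $T\le C\log(2/u)\le C\log N$. Let $\beta$ be a smooth probability density
supported in $[-\delta,\delta]$ with $\|\beta\|_{C^1}\le A\delta^{-2}$. For
$y\in\T^N$, let $\beta_y$ be the product measure with density
$\prod_i\beta(x_i-y_i)$.

\begin{proposition}\label{Prop:Replica}
For every $k$ there is $C_*$ such that the following holds for all large $N$. Let
$\Phi\in\mc O_k$, $u\in[u_N,1]$ and $s\in[-1,1]^N$, and define the $J$-dependent
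set
\[
B_{s,u}=\big\{x(0):|\ip s{\bo\Phi(t_0)-\hat{\bo\nu}(\Phi)}|>C_*u\big\}.
\]
Then, for every $y\in\T^N$,
\[
\E\big[\mathbf 1_\Omega\,\beta_y(B_{s,u})^R\big]\le e^{-6Ru^2N}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: copies of the dynamics.}
Let $x^1(0),\dots,x^R(0)$ be independent samples of $\beta_y$, independent of
$J$, and let $x^\ell(t)$ be their orbits under the same map $\bo F$. The
expectation to be bounded is the probability that $\Omega$ holds and all $R$
samples lie in $B_{s,u}$. Apply the Gram--Schmidt procedure to the list
\[
m^0,\dots,m^{n_0},\quad h(x^1(0)),\dots,h(x^1(T)),\quad\dots,\quad
h(x^R(0)),\dots,h(x^R(T)).
\]
Its length is at most $Cu^{-2}\log^3N$, which is less than $N$. Each vector of
the list is determined by the initial points and by the images under $J$ of
earlier vectors. Hence Lemma~\ref{Lem:Cond} applies, with $U$ the collection of
initial points.

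Let $W_\ell$ be the span of the basis vectors constructed up to the end of copy
$\ell$, where $W_0$ corresponds to $m^0,\dots,m^{n_0}$. Let $\mc F_\ell$ be
generated by the first $\ell$ initial points and by the images under $J$ of these
basis vectors. The event
\[
D_\ell=\Omega_0\cap\{\|J|_{W_\ell}\|\le3\}\cap\{x^\ell(0)\in B_{s,u}\}
\]
belongs to $\mc F_\ell$, and the probability to be bounded is at most
$\PP(D_1\cap\dots\cap D_R)$. It therefore suffices to prove
\begin{equation}\label{Eq:OneCopy}
\PP(D_\ell\mid\mc F_{\ell-1})\le e^{-6u^2N}.
\end{equation}

Fix $\ell$ and condition on $\mc F_{\ell-1}$. In the rest of the proof,
probabilities and expectations are conditional. Write $W=W_{\ell-1}$ and
$x=x^\ell$, and let $P_W$ be the orthogonal projection onto $W$. The space $W$,
the restriction $J|_W$, and the vectors $\hat m\in W$ and $\hat b$ are now fixed.
We may assume that $\Omega_0$ holds and that $\|J|_W\|\le3$.

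Let $e_0,\dots,e_T$ be the basis vectors created by copy $\ell$, and put
$G_j=Je_j$. By Lemma~\ref{Lem:Cond}, the variables $x_i(0)$ and $(G_j)_i$ are all
independent, and the latter are standard normal. For $t\le T$ decompose
\begin{equation}\label{Eq:Decomp}
h(x(t))-\hat m=\pi_t+\sum_{j\le t}L_{tj}e_j,\qquad \pi_t\in W .
\end{equation}
The left-hand side has entries in $[-2,2]$. Thus $(\pi,L)$ belongs to the set
$\mc Q$ of pairs such that $\pi_t\in W$ and $|\pi_t|_N\le2$ for $0\le t\le T$, and
$L$ is lower triangular with rows of Euclidean norm at most $2$. Applying $J$ to
\eqref{Eq:Decomp} gives the exact equation
\[
x(t+1)=f(x(t))+\eps\Big(\hat b+J\pi_t+\sum_{j\le t}L_{tj}G_j\Big).
\]

\smallskip\noindent\emph{Step 2: concentration for frozen parameters.}
For a fixed $(\tilde\pi,\tilde L)\in\mc Q$, define $z(0)=x(0)$ and
\[
z(t+1)=f(z(t))+\eps\Big(\hat b+J\tilde\pi_t+\sum_{j\le t}\tilde L_{tj}G_j\Big),
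\qquad v_t=h(z(t))-\hat m .
\]
The paths $z_1,\dots,z_N$ are independent. The path $z_i$ is driven by a Gaussian
sequence, independent of $z_i(0)$, with mean $\hat b_i+(J\tilde\pi_t)_i$ and
covariance $S=\tilde L\tilde L^{\mathsf T}$. Let $\bo\Phi^z$ denote $\bo\Phi$
evaluated on $z$. Consider, for $t,t'\le T$, the inequalities
\begin{equation}\label{Eq:Tests}
\begin{gathered}
|P_W(v_t-\E v_t)|_N\le32u,\qquad
\big|\ip{v_t}{v_{t'}}-\E\ip{v_t}{v_{t'}}\big|\le16u,\\
\big|\ip s{\bo\Phi^z(t_0)-\E\bo\Phi^z(t_0)}\big|\le16u .
\end{gathered}
\end{equation}
By Hoeffding's inequality \cite{Ho}, each inequality of the second or third type
fails with probability at most $2e^{-8u^2N}$. The same bound holds for
$|\ip e{v_t-\E v_t}|\le16u$ whenever $|e|_N=1$. The first inequality follows by
letting $e$ range over a $\frac12$-net of the unit sphere of $W$, which can be
chosen with at most $5^{\dim W}$ points.

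Put $\Lambda=\|f'\|_\infty+6|\eps|$ and $\sigma=u\Lambda^{-T}$. Choose a net of
$\mc Q$ with mesh $\sigma$ in each $\tilde\pi_t$ and in each row of $\tilde L$.
The logarithm of its cardinality can be taken to be at most
\[
(T+1)(\dim W+T+1)\log(5/\sigma)\le Cu^{-2}\log^5N .
\]
On the other hand, $u^2N\ge u^{-2}\log^8N$. Hence, for large $N$, the
inequalities \eqref{Eq:Tests} hold at all points of the net, outside an event of
probability at most $e^{-6u^2N}$.

Assume from now on that they hold, and that $\|J|_{W_\ell}\|\le3$. We shall show
that $x(0)\notin B_{s,u}$, which proves \eqref{Eq:OneCopy}. Take a point
$(\tilde\pi,\tilde L)$ of the net within $\sigma$ of $(\pi,L)$. Below,
expectations are computed at frozen parameters and then evaluated at this point.
The forcings of $x$ and $z$ differ by at most $6\sigma$ in $|\cdot|_N$. By
induction,
\begin{equation}\label{Eq:Shadow}
d_N(x(t),z(t))\le\Lambda^t\sigma\le u\qquad(t\le T).
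\end{equation}
By \eqref{Eq:Decomp}, we have $\pi_t=P_W(h(x(t))-\hat m)$ and
\[
(LL^{\mathsf T})(t,t')=\ip{h(x(t))-\hat m}{h(x(t'))-\hat m}-\ip{\pi_t}{\pi_{t'}} .
\]
Together with \eqref{Eq:Tests} and \eqref{Eq:Shadow}, these identities give
\begin{equation}\label{Eq:Closure}
|\tilde\pi_t|_N\le|\E v_t|_N+Cu,\qquad
\big|S(t,t')-\E\ip{v_t}{v_{t'}}\big|\le2|\tilde\pi_t|_N+Cu .
\end{equation}

\smallskip\noindent\emph{Step 3: contraction.}
For $0\le t\le T$ define
\[
\Delta(t)=\max_{t\le r,r'\le T}
\max\big\{|\tilde\pi_r|_N,\ |S(r,r')-\Gamma(r-r')|\big\},
\]
and put $\Delta(t)=\Delta(0)$ for $t<0$. This function is non-increasing and at
most $5$. Set
\[
H(t)=\delta^{-2}\theta^t+\eta\sum_{n\ge1}\theta^n\Delta(t-n).
\]
We claim that every product observable $\Psi$ of order $k'$ with times in $[t,T]$
satisfies
\begin{equation}\label{Eq:Claim}
\big|(\E\Psi(z_i))_i-\hat{\bo\nu}(\Psi)\big|_N\le A_{k'}H(t).
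\end{equation}
Use \eqref{Eq:Memory} to replace the initial density of $z_i$ by $1$. Then use
\eqref{Eq:Compare} to replace its forcing by $\hat b_i+\zeta$, where $\zeta$ has
covariance $\Gamma$, and finally use \eqref{Eq:Memory2}. This bounds
$|\E\Psi(z_i)-\nu_{\hat b_i}(\Psi)|$ by $A_{k'}$ times
\[
\delta^{-2}\theta^t+\eta\sum_{r\ge0}w(r)|(J\tilde\pi_r)_i|
+\eta^2\sum_{r,r'\ge0}w(r)w(r')\,|S(r,r')-\Gamma(r-r')| .
\]
We have $|J\tilde\pi_r|_N\le3\Delta(r)$ and
$|S(r,r')-\Gamma(r-r')|\le\Delta(r)+\Delta(r')$. Since $\Delta$ is
non-increasing,
\[
\sum_{r\ge0}w(r)\Delta(r)\le k'\sum_{n\ge1}\theta^n\Delta(t-n).
\]
Taking the norm $|\cdot|_N$ proves \eqref{Eq:Claim}.

Let $r,r'\in[t,T]$. Applying \eqref{Eq:Claim} to $h(x_r)$ and using
\eqref{Eq:Omega0}, we get $|\E v_r|_N\le AH(t)+u$. Next expand
$\E\ip{v_r}{v_{r'}}$, and apply \eqref{Eq:Claim} to $h(x_r)h(x_{r'})$, $h(x_r)$
and $h(x_{r'})$. Up to an error $AH(t)$, the result is
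\[
\frac1N\sum_iV(\hat b_i,r-r')+|M(\hat b)-\hat m|_N^2,
\]
which is within $Cu$ of $\Gamma(r-r')$ by \eqref{Eq:Omega0}. Substituting in
\eqref{Eq:Closure}, we obtain constants $A'$ and $C'$ such that
\begin{equation}\label{Eq:Rec}
\Delta(t)\le C'u+A'\delta^{-2}\theta^t+A'\eta\sum_{n\ge1}\theta^n\Delta(t-n)
\qquad(0\le t\le T).
\end{equation}
Only observables of order at most two were used, so $A'$ depends only on
$\kappa_0$ and $K$. We take $\eta$ so small that
$A'\eta\sum_{n\ge1}\theta_1^n\le1/2$. Then
\[
\Delta(t)\le2C'u+\max\{5,2A'\}\,\delta^{-2}\theta_1^t\qquad(t\le T).
\]
Indeed, this is trivial for $t<0$, and it follows for $t\ge0$ from \eqref{Eq:Rec}
by induction, because $\theta=\theta_1^2$. By the choice of $t_0$, we conclude
that $H(t_0)\le Cu$. Finally, \eqref{Eq:Shadow}, \eqref{Eq:Tests} and
\eqref{Eq:Claim} give
\[
\big|\ip s{\bo\Phi(t_0)-\hat{\bo\nu}(\Phi)}\big|\le ku+16u+A_kH(t_0)\le C_*u
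\]
for a suitable $C_*$. Thus $x(0)\notin B_{s,u}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $s$ range over $(N^{-1}\Z\cap[-1,1])^N$, and $u$ over the powers of $1/2$ in
$[u_N,1]$. There are at most $N(3N)^N$ such pairs. For each of them, integrate
Proposition~\ref{Prop:Replica} in $y$ and apply Markov's inequality. Outside an
event of probability $e^{-Ru^2N}\le e^{-N\log^2N}$, we obtain
\begin{equation}\label{Eq:Good}
\mathbf 1_\Omega\int\beta_y(B_{s,u})^R\,dy\le e^{-5Ru^2N}.
\end{equation}
Hence, with probability at least $1-e^{-\sqrt N}$, the conclusions of
Lemma~\ref{Lem:Static} hold and \eqref{Eq:Good} holds for all these pairs. Fix
such a matrix. In particular, \eqref{Eq:Average} holds.

Let $\mu'\in\mc Y_N(a_*)$ have density $\rho$. Then $\rho\le e^{a_*N}$, and
$\rho(x)\le e^{a_*\delta N}\rho(y)$ for $x$ in the support of $\beta_y$. The
density of $\beta_y$ at $x$ has integral one in $y$. Therefore
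\begin{equation}\label{Eq:Dominate}
\mu'\le e^{a_*\delta N}\int\beta_y\,\rho(y)\,dy .
\end{equation}
By Jensen's inequality, \eqref{Eq:Good} and \eqref{Eq:Param},
\[
\mu'(B_{s,u})\le e^{a_*\delta N}\Big(\int\beta_y(B_{s,u})^R\rho(y)\,dy\Big)^{1/R}
\le e^{a_*\delta N+a_*N/R-5u^2N}\le e^{-u^2N}.
\]

Now let $\mu\in\mc Y_N(a)$ and $t\ge t_0+\log a/\log\kappa_1$. By
Proposition~\ref{Prop:Inv}, the last bound applies to
$\mu'=\bo F_*^{t-t_0}\mu$. Replacing $\hat{\bo\nu}$ by $\bo\nu$ changes the scalar
product by at most $u_N$. Rounding a general $s$ to the grid changes it by at
most $2/N$, and a general $u$ can be rounded up to a power of $1/2$. This proves
\eqref{Eq:Conc}.

For \eqref{Eq:Mean}, take $u=\max\{u_N,2ae^{-t/C}\}$ and recall that the
integrand is at most $2$. If $u>1$ there is nothing to prove. Otherwise
\eqref{Eq:Conc} bounds the integral by $Cu+2e^{-u^2N}$, and it remains to enlarge
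$C$.
\end{proof}

\section{Proofs of Corollaries \ref{Cor:Limits}, \ref{Cor:Decay} and
\ref{Cor:Chaos}}\label{Sec:Cor}
By the Borel--Cantelli lemma, almost surely the conclusions of
Theorem~\ref{Thm:Main} hold for all large $N$, simultaneously for any prescribed
family of $O(N)$ observables of a fixed order.

\begin{proof}[Proof of Corollary~\ref{Cor:Limits}]
Apply \eqref{Eq:Mean} to the invariant measure $\mu_N$, taking for $s_i$ the sign
of $\mu_N(\Phi_i(0))-\nu^{(i)}(\Phi)$, and let $t\to\infty$. This gives the first
bound in (i). The second follows from \eqref{Eq:Average} and Birkhoff's theorem,
since $\mu_N$ is ergodic and equivalent to Lebesgue measure.

For (ii), note that $p_0^{\otimes N}\in\mc Y_N(a)$ with $a$ independent of $N$. By
\eqref{Eq:Average} and \eqref{Eq:Mean}, there is $C_1$ such that
\begin{equation}\label{Eq:Late}
\int\Big|\frac1N\sum_i\Phi_i(t)-\bar\nu(\Phi)\Big|\,dp_0^{\otimes N}
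\le C_1(e^{-t/C_1}+u_N)\qquad(t\ge0).
\end{equation}
Put $T=\lceil C_1\log N\rceil+k$. We repeat Steps 1 and 2 of the proof of
Proposition~\ref{Prop:Replica} with a single copy of law $p_0^{\otimes N}$,
starting the list at $h(x(0))$. Thus $W=\{0\}$ and $\hat m=\hat b=0$. We take
$u=u_N$ and $s=(1,\dots,1)$, and impose the last inequality of \eqref{Eq:Tests}
at every time $t\le T-k$. Outside an event of joint probability at most
$e^{-6u_N^2N}+e^{-N/2}\le e^{-2\sqrt N}$, we obtain a covariance $S$ such that
\[
|S(t,t')-\E[h(z_1(t))h(z_1(t'))]|\le Cu_N,\qquad
\Big|\frac1N\sum_i\Phi_i(t)-\E\Phi^z_1(t)\Big|\le Cu_N .
\]
Here $z_1$ starts from $p_0$ and has centred Gaussian forcing with covariance
$S$. By \eqref{Eq:DMFT} and \eqref{Eq:Compare}, with maxima over times up to $T$,
\[
\max|S-\Sigma|\le Cu_N+AK\eta^2\max|S-\Sigma| .
\]
For small $\eta$ this gives $\max|S-\Sigma|\le Cu_N$. A second use of
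\eqref{Eq:Compare} gives $|\E\Phi_1^z(t)-\bar\nu_t(\Phi)|\le Cu_N$. By Markov's
inequality and the Borel--Cantelli lemma, almost surely the exceptional initial
points have measure at most $e^{-\sqrt N}$ for all large $N$. This proves the
first bound in (ii) for $t\le T-k$.

Fix $t$, combine this bound with \eqref{Eq:Late}, and let $N\to\infty$. We get
$|\bar\nu_t(\Phi)-\bar\nu(\Phi)|\le C_1e^{-t/C_1}$. Together with
\eqref{Eq:Late}, this covers the times $t>T-k$, for which $e^{-t/C_1}\le1/N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Decay}]
Let $s_i$ be the sign of the $i$-th covariance. By
Corollary~\ref{Cor:Limits}(i), the quantity to be bounded is within $Cu_N$ of
\[
\int\ip{s\,\psi(x(0))}{\varphi(x(t))-\bo\nu(\varphi)}\,d\mu_N,
\]
where the product $s\,\psi$ is taken coordinatewise. Fix $\tau\in(0,1]$. Obtain
$y$ from $x(0)$ by adding to the coordinates independent variables with density
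proportional to $e^{-d(\cdot,0)/\tau}$. The mean of $d(x_i(0),y_i)$ is at most
$\tau$, so replacing $\psi(x(0))$ by $\psi(y)$ costs at most $2\tau$. The
conditional law of $x(0)$ given $y$ belongs to $\mc Y_N(a_*+1/\tau)$. Apply
\eqref{Eq:Mean} to this law, with the vector $s\,\psi(y)$. The resulting bound is
$2\tau+C((a_*+1/\tau)e^{-t/C}+u_N)$, and we choose $\tau=e^{-t/(2C)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Chaos}]
For $t\ge C\log(aN)$, the measure $\bo F_*^t\mu$ belongs to $\mc Y_N(a_*)$ and the
right-hand side of \eqref{Eq:Mean} is at most $Cu_N$. Put
$n=\lfloor N^{1/(9(k+2))}\rfloor$. Let each of $\varphi_1,\dots,\varphi_k$ be one
of the functions $\cos(2\pi lx)$, $\sin(2\pi lx)$ with $0\le l\le n$. Their $C^3$
norms are at most $(2\pi n)^3$.

Define the random vectors $Y^j=\varphi_j(x(t))-\bo\nu(\varphi_j)$, where $x(0)$
has law $\mu$, and let $(\tilde Y^j)_j$ be an independent copy. In this proof
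$\E$ refers to the initial points only. For nonempty $I\subset\{1,\dots,k\}$,
\[
N^{-|I|}\sum_{(i_j)_{j\in I}}\Big(\E\prod_{j\in I}Y^j_{i_j}\Big)^2
=\E\prod_{j\in I}\ip{Y^j}{\tilde Y^j}\le Cn^3u_N .
\]
To see the inequality, bound all factors but one by $4$, condition on the copy,
and apply \eqref{Eq:Mean} with $s=\tilde Y^j/2$ to the remaining factor.
Expanding the product and using the Cauchy--Schwarz inequality, we find that
\begin{equation}\label{Eq:Fourier}
\Big|\E\prod_{j=1}^k\varphi_j(x_{i_j}(t))-\prod_{j=1}^k\nu^{(i_j)}(\varphi_j)\Big|
\end{equation}
has average at most $Cn^{3/2}u_N^{1/2}$ over all $k$-tuples. The same then holds
over tuples of distinct indices.

Let $\rho$ be the density of $\bo F_*^t\mu$, let $\rho_S$ be its marginal, and put
$g_S=\bigotimes_{i\in S}g_i$. For $i\in S$ we have
$\|\partial_i\rho_S\|_1\le\|\partial_i\rho\|_1$, and the average of the right-hand
side over $i$ is at most $a_*$. Moreover $\|g_i'\|_\infty\le A$ by
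Lemma~\ref{Lem:Driven}. Convolution with the Fej\'er kernel of degree $n$ in each
variable therefore changes $\rho_S-g_S$ by at most $Cn^{-1/2}$ in $L^1$, on
average over $S$. The $L^1$ norm of the convolution is at most a constant times a
sum of $O(n^k)$ terms of the form \eqref{Eq:Fourier}. The average of
$\|\rho_S-g_S\|_1$ is thus at most
\[
Cn^{-1/2}+Cn^{k+3/2}u_N^{1/2}\le Cn^{-1/2},
\]
because $u_N^{1/2}\le N^{-1/9}\le n^{-(k+2)}$ for large $N$.
\end{proof}

\appendix

\section{Gaussian conditioning and the static field}\label{App:Gauss}

\begin{proof}[Proof of Lemma~\ref{Lem:Cond}]
Let $Q_j$ be the projection onto the orthogonal complement of $e_1,\dots,e_j$. We
show by induction that, given $U,Je_1,\dots,Je_j$, the matrix $JQ_j$ has the law
of $J'Q_j$, where $J'$ is an independent copy of $J$. This is clear for $j=0$.
Assume it for $j-1$. Under that conditioning, $e_j$ is a fixed vector in the range
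of $Q_{j-1}$, of Euclidean length $\sqrt N$. Hence $(Je_j,JQ_j)$ has the law of
$(J'e_j,J'Q_j)$. These two Gaussian objects are uncorrelated, hence independent,
and $J'e_j$ has independent standard normal entries. This proves the inductive
step and the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Static}]
If $\|J\|\le3$, the map $v\mapsto M(Jv)$ contracts by $1/2$. Hence
$|\hat m-m|_N$ and $|M(\hat b)-\hat m|_N$ are at most $2/N$. By
\eqref{Eq:StatLip}, it follows that
$|\hat{\bo\nu}(\Phi)-\bo\nu(\Phi)|_N\le C/N$.

Let $\mc G$ consist of the functions $M^2$, $b\mapsto\nu_b(\Phi)$, and
$V(\cdot,n)$ for $|n|\le N$. They take values in $[-1,1]$. By \eqref{Eq:StatLip},
they and their derivatives are uniformly Lipschitz. Apply the Gram--Schmidt
procedure to $m^0,\dots,m^{n_0}$. By Lemma~\ref{Lem:Cond}, the images
$G_0,\dots,G_{n_0}$ of the resulting basis are independent standard Gaussian
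vectors. For each $j\le n_0$ we have $Jm^j=\sum_l\alpha_lG_l$, where $\alpha$ has
Euclidean norm $|m^j|_N\le1$.

Take a $1/N$-net of the unit ball of $\R^{n_0+1}$ with at most $(3N)^{n_0+1}$
points. For each $\alpha$ in the net and each $g\in\mc G$, Hoeffding's inequality
gives
\[
\Big|\frac1N\sum_ig\Big(\sum_l\alpha_l(G_l)_i\Big)-\E g(|\alpha|Z)\Big|\le u_N
\]
outside an event of probability $2e^{-u_N^2N/2}$. Since
$u_N^2N=\sqrt N\log^4N$, with probability at least $1-e^{-2\sqrt N}$ all these
bounds hold and $\|J\|\le3$. They then extend to the whole ball, with $2u_N$ in
place of $u_N$.

Put $q_j=|m^j|_N^2$, so that $q_0=q$. Taking $g=M^2$ and using \eqref{Eq:Stat},
\eqref{Eq:Var} and \eqref{Eq:StatLip}, we get
\[
|q_{j+1}-q|\le2u_N+A\eta^2|q_j-q|\le2u_N+\tfrac12|q_j-q| .
\]
Thus $|q_{n_0}-q|\le4u_N$. By \eqref{Eq:Var} again,
\[
\Big|\frac1N\sum_ig(\hat b_i)-\E g(\sqrt qZ)\Big|\le Cu_N\qquad(g\in\mc G).
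\]
In view of \eqref{Eq:Stat}, this gives \eqref{Eq:Omega0} and \eqref{Eq:Average}.
\end{proof}

\section{Proof of invariance}\label{App:Inv}
We prove Proposition~\ref{Prop:Inv}. Here norms of vectors are Euclidean, and
$\mathbf 1_j$ is the $j$-th coordinate vector. We have
\[
D\bo F(x)=\diag(f'(x))+\eps J\diag(h'(x)).
\]
If $\|J\|\le3$, then $\|D\bo F^{-1}\|\le\kappa_1^{-1}$, where
$\kappa_1=\kappa-3|\eps|\ge\kappa_0(1-3\eta)>1$. Only the $j$-th column of
$D\bo F$ depends on $x_j$. Jacobi's formula therefore gives
\[
\partial_j\log|\det D\bo F|
=\mathbf 1_j^{\mathsf T}\,D\bo F^{-1}
\big(f''(x_j)\mathbf 1_j+\eps h''(x_j)J\mathbf 1_j\big),
\]
which is at most $D:=(K+3|\eps|)/\kappa_1$ in absolute value. Consequently
$\log|\det D\bo F|$ is $DN$-Lipschitz for $d_N$.

The map $\bo F$ is a covering. Lifting a shortest segment from $y$ to $y'$ pairs
their preimages $x,x'$ so that $d_N(x,x')\le d_N(y,y')/\kappa_1$. Let
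$\mu\in\mc Y_N(a)$ have density $\rho$. The density of $\bo F_*\mu$ is
\[
y\longmapsto\sum_{\bo F(x)=y}\frac{\rho(x)}{|\det D\bo F(x)|},
\]
and paired terms have ratio at most $\exp((a+D)Nd_N(y,y')/\kappa_1)$. Hence
\[
\bo F_*\mc Y_N(a)\subset\mc Y_N\big((a+D)/\kappa_1\big).
\]
Iterating gives the stated inclusion with $a_*=1+D/(\kappa_1-1)$.

The densities in $\mc Y_N(a_*)$ form a convex, compact and invariant subset of
$C^0(\T^N)$, so one of them is fixed by Schauder's theorem. Finally, a $C^2$
expanding map of a compact connected manifold has a unique absolutely continuous
invariant probability measure, and this measure is ergodic \cite{KS}. \qed

\section{Stability estimates for the driven map}\label{App:Stab}
We prove Lemma~\ref{Lem:Driven}. Loss of memory for compositions of expanding
maps is classical (see, for example, \cite{OSY}). We include the argument to keep
track of the dependence on $\kappa$. Let $\mc L$ be the transfer operator of $f$,
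and put
\[
\mc L_rg=(\mc Lg)(\cdot-\eps\omega_r),\qquad
\mc P_{t,r}=\mc L_{t-1}\cdots\mc L_r .
\]

\smallskip\noindent\emph{Step 1: derivative bounds.}
Let $\psi$ be an inverse branch of a composition of $n$ driven maps, with partial
compositions $\psi_1,\dots,\psi_n=\psi$. Then $|\psi_l'|\le\kappa^{-l}$ and
$\log|\psi'|=-\sum_l\log|f'|\circ\psi_l$. The first three derivatives of
$\log|f'|$ are bounded by $A$. Induction on $j$ gives
$|\psi^{(j+1)}|\le A|\psi'|$ for $j\le3$. When $n=1$, the same induction gives
$|\psi^{(j+1)}|\le A\kappa^{-j}|\psi'|$. Also $\sum_\psi|\psi'|\le A$, since this
sum is a probability density with $A$-Lipschitz logarithm.

Differentiate the formula $\mc Pg=\sum_\psi|\psi'|\,g\circ\psi$, where $\mc P$ is
any product of $n$ of the operators $\mc L_r$. We obtain
$\|\mc Pg\|_\infty\le A\|g\|_\infty$ and
\begin{align}
\|\mc Pg\|_{C^j}&\le A\kappa_0^{-n}\|g\|_{C^j}+A\|g\|_{C^{j-1}}
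&&(1\le j\le3),\label{Eq:LY}\\
\|(\mc L_rg)^{(j)}\|_{C^l}&\le A\kappa^{-j}\|g\|_{C^{j+l}}
&&(j+l\le3).\label{Eq:Gain}
\end{align}

\smallskip\noindent\emph{Step 2: loss of memory.}
Let $\mc C_\alpha$ be the set of probability densities with $\alpha$-Lipschitz
logarithm. Each $\mc L_r$ maps $\mc C_\alpha$ into $\mc C_{\alpha'}$, where
$\alpha'=\alpha/\kappa_0+K/\kappa_0^2$. Fix $\alpha\ge1$ with $\alpha'<\alpha$, and
put $c=e^{-\alpha}(1-\alpha'/\alpha)$. Every $p\in\mc C_{\alpha'}$ takes values in
$[e^{-\alpha},e^\alpha]$, and therefore $(p-c)/(1-c)\in\mc C_\alpha$. Thus $\mc L_r$
maps a difference of two elements of $\mc C_\alpha$ to $1-c$ times another such
difference.

If $\int g=0$ and $\|g\|_{C^1}\le1/2$, then $1+g$ and $1$ belong to $\mc C_\alpha$.
It follows that $\|\mc Pg\|_\infty\le A(1-c)^n\|g\|_{C^1}$ for every $g$ of mean
zero. Split $\mc P$ into two halves, apply \eqref{Eq:LY} to the later half, and
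argue by induction on $j$. This gives $\theta_0<1$, depending only on $\kappa_0$
and $K$, such that
\begin{equation}\label{Eq:Decay}
\|\mc Pg\|_{C^j}\le A\theta_0^n\|g\|_{C^j}\qquad
\Big(\int g=0,\ 1\le j\le3\Big).
\end{equation}
In particular, for each $t$ the sequence $\mc P_{t,-n}1$ converges in $C^3$ to a
density of norm at most $A$. These densities are mapped to one another by the
operators $\mc L_t$, and so define the law $\nu^\omega$. We have
\begin{equation}\label{Eq:Formula}
I_p(\omega)=\int\varphi_k\,\mc P_{t_k,t_{k-1}}\big(\varphi_{k-1}\cdots
\mc P_{t_2,t_1}(\varphi_1\mc P_{t_1,0}\,p)\big)\,d\lambda .
\end{equation}
Applying \eqref{Eq:Decay} to $p-1$ proves \eqref{Eq:Memory} for any
$\theta\ge\theta_0$. Taking for $p$ the density of $\nu^\omega$ at time $0$ proves
\eqref{Eq:Memory2}.

\smallskip\noindent\emph{Step 3: response to the forcing.}
The function $I_p$ depends on $\omega_r$ only for $r<t_k$. For such $r$, let
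$\tau(r)$ be the smallest $t_j$ with $t_j>r$. Differentiating \eqref{Eq:Formula}
$j$ times in $\omega_r$ replaces $\mc L_r$ by $(-\eps\partial_x)^j\mc L_r$. By
\eqref{Eq:Gain} and $|\eps|\le\eta\kappa$, this operator maps $C^{j+l}$ to $C^l$
with norm at most $A\eta^j$. Its values have mean zero.

For a first derivative, \eqref{Eq:Decay} then applies from time $r+1$ to time
$\tau(r)$. All other factors are bounded, so
\[
|\partial_rI_p|\le A_k\|p\|_{C^3}\,\eta\,\theta_0^{\tau(r)-r}.
\]
For a second derivative with $r\le r'$, we lose two derivatives in total and gain
a factor $\eta^2$. If $\tau(r)\le r'$, we use \eqref{Eq:Decay} on two disjoint
intervals and gain $A\theta_0^{\tau(r)-r}\theta_0^{\tau(r')-r'}$. Otherwise
$\tau(r)=\tau(r')$, the function has mean zero throughout the interval from $r+1$
to $\tau(r)$, and we gain
\[
A\theta_0^{\tau(r)-r}\le A\theta_0^{(\tau(r)-r)/2}\theta_0^{(\tau(r')-r')/2}.
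\]
In both cases \eqref{Eq:Resp} holds with $\theta=\sqrt{\theta_0}$. \qed

\begin{thebibliography}{FMWW}
\bibitem[Am]{Am} S.~Amari, \emph{Characteristics of random nets of analog
neuron-like elements}, IEEE Trans. Systems Man Cybernet. 2 (1972).
\bibitem[AH]{AH} M.~Arnese and K.~Hu, \emph{Quantitative propagation of chaos and
universality for asymmetric Langevin spin glass dynamics}, arXiv:2604.05234.
\bibitem[BM]{BM} M.~Bayati and A.~Montanari, \emph{The dynamics of message passing
on dense graphs, with applications to compressed sensing}, IEEE Trans. Inform.
Theory 57 (2011).
\bibitem[BG]{BG} G.~Ben Arous and A.~Guionnet, \emph{Large deviations for Langevin
spin glass dynamics}, Probab. Theory Related Fields 102 (1995).
\bibitem[Bo]{Bo} E.~Bolthausen, \emph{An iterative construction of solutions of
the TAP equations for the Sherrington--Kirkpatrick model}, Comm. Math. Phys. 325
(2014).
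\bibitem[BK]{BK} J.~Bricmont and A.~Kupiainen, \emph{High temperature expansions
and dynamical systems}, Comm. Math. Phys. 178 (1996).
\bibitem[BS]{BS} L.~A. Bunimovich and Ya.~G. Sinai, \emph{Spacetime chaos in
coupled map lattices}, Nonlinearity 1 (1988).
\bibitem[DS]{DS} K.~R. Davidson and S.~J. Szarek, \emph{Local operator theory,
random matrices and Banach spaces}, Handbook of the Geometry of Banach Spaces,
Vol.~I, North-Holland, 2001.
\bibitem[DLZ]{DLZ} A.~Dembo, E.~Lubetzky and O.~Zeitouni, \emph{Universality for
Langevin-like spin glass dynamics}, Ann. Appl. Probab. 31 (2021).
\bibitem[Ed]{Ed} A.~Edelman, \emph{The probability that a random real Gaussian
matrix has $k$ real eigenvalues, related distributions, and the circular law},
J. Multivariate Anal. 60 (1997).
\bibitem[ETT]{ETT} S.~Ekstroem, M.~Tanzi and G.~Tenaglia, \emph{Uniformly
expanding coupled maps: self-consistent transfer operators and propagation of
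chaos}, arXiv preprint (first version September 2022).
\bibitem[FMWW]{FMWW} Z.~Fan, T.~Misiakiewicz, L.~Wang and G.~G. Wen,
\emph{Dynamical mean-field limit and replica-symmetric free energy for the
orthogonally-invariant SK model}, arXiv:2607.10102.
\bibitem[Ho]{Ho} W.~Hoeffding, \emph{Probability inequalities for sums of bounded
random variables}, J. Amer. Statist. Assoc. 58 (1963).
\bibitem[KL]{KL} G.~Keller and C.~Liverani, \emph{Uniqueness of the SRB measure
for piecewise expanding weakly coupled map lattices in any dimension}, Comm.
Math. Phys. 262 (2006).
\bibitem[KS]{KS} K.~Krzy\.zewski and W.~Szlenk, \emph{On invariant measures for
expanding differentiable mappings}, Studia Math. 33 (1969).
\bibitem[LW]{LW} G.~Li and Y.~Wei, \emph{A non-asymptotic framework for
approximate message passing in spiked models}, arXiv:2208.03313.
\bibitem[MS]{MS} O.~Moynot and M.~Samuelides, \emph{Large deviations and
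mean-field theory for asymmetric random recurrent neural networks}, Probab.
Theory Related Fields 123 (2002).
\bibitem[OSY]{OSY} W.~Ott, M.~Stenlund and L.-S. Young, \emph{Memory loss for
time-dependent dynamical systems}, Math. Res. Lett. 16 (2009).
\bibitem[Re]{Re} G.~Reeves, \emph{Dimension-free bounds for generalized
first-order methods via Gaussian coupling}, arXiv:2508.10782.
\bibitem[SC]{SC} M.~Samuelides and B.~Cessac, \emph{Random recurrent neural
networks dynamics}, Eur. Phys. J. Special Topics 142 (2007).
\bibitem[SCS]{SCS} H.~Sompolinsky, A.~Crisanti and H.-J. Sommers, \emph{Chaos in
random neural networks}, Phys. Rev. Lett. 61 (1988).
\bibitem[Su]{Su} E.~Subag, \emph{Free energy landscapes in spherical spin
glasses}, arXiv:1804.10576.
\bibitem[Ta]{Ta} M.~Tanzi, \emph{Mean-field coupled systems and self-consistent
transfer operators: a review}, arXiv:2211.11245.
\bibitem[TT]{TT} G.~Tenaglia and M.~Tanzi, \emph{Uniform in time propagation of
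chaos for noisy mean-field coupled maps}, arXiv:2609.05769.
\bibitem[To]{To} J.~Touboul, \emph{Universality in randomly connected neural
networks: old and new on a conjecture of Geman and Hwang}, arXiv:2610.38893.
\end{thebibliography}

\end{document}
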